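# Virtual photon polarization and muon charge asymmetry to all orders in the short-lived magnetic field of Pb-Pb collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We calculate the distribution of muon pairs from a prompt virtual photon created inside an electromagnetic field with arbitrary time dependence, in the collinear approximation and to all orders in the field. Kimura et al. averaged the constant-field vacuum polarization over time and estimated a decay-plane polarization of 0.05 at the pair mass $M=0.3$ GeV, or $1.7\sigma$ with the ALICE Run 3 data. We derive a bound on this one-loop effect that holds for every time dependence. For their field strength and duration it is below 0.003 at photon energies $\omega\ge4$ GeV. The leading effect instead comes from the deflection of the muons while the pair is forming. It carries no extra power of $\alpha$, and we obtain it in closed form. For an exponential fit to the same field and $\omega=10$ GeV, it gives a charge asymmetry of 0.065 at $M=0.3$ GeV. At $M=1$ GeV it gives a charge asymmetry of 0.49 and a polarization of $-0.15$. In weak fields the mass dependence of the asymmetry can be inverted to give the time evolution of the field.

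*Keywords:* Relativistic heavy-ion collisions, intense magnetic field, non-linear QED, dileptons

## 1. Introduction

Non-central collisions of heavy nuclei are expected to produce magnetic fields with $|eB|$ well above $m_\pi^2$ at the LHC [1,2]. Their lifetime depends on the electric response of the quark-gluon plasma and is poorly known. Prompt photons are natural probes, because they are present from the start and leave without strong interactions. Ref. [3] reviews the physics of such fields.

The photon polarization tensor in a constant field is known with all Landau levels [4,5]. Kimura et al. [6] combined it with a magnetohydrodynamic calculation of the field and studied the orientation of the decay plane in $\gamma^*\to\mu^+\mu^-$. They found $\langle P_{\rm cal}\rangle=0.05$ and projected a significance of about $1.7\sigma$ for ALICE (see also Ref. [7]). Other studies treat the conversion of real photons in a constant field [8,9], thermal dileptons [10,11], and $Z^0$ decays [12,13]. Ye et al. [14] proposed a charge-odd correlation between the decay plane and the field, and estimated it by deflecting already formed leptons classically.

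Neither a constant field nor an already formed pair describes a prompt virtual photon. A pair of mass $M$ and energy $\omega$ forms over a time $2\omega/M^2$. This is 44 fm for $M=0.3$ GeV and $\omega=10$ GeV, whereas the field considered in Ref. [6] acts for 0.5 fm. The conversion amplitude must therefore be added coherently over times inside and outside the field.

We carry out this sum, using light-front QED in a plane wave [15–17]. The treatment of a particle born inside a finite medium is borrowed from parton splitting in QCD matter [18,19]. To our knowledge the following results are new:

- the Kroll–Wada formula [20] in a time-dependent field, to all orders in that field, Eq. (9);
- a bound on the vacuum-polarization signal at every mass and energy, Eq. (17);
- the leading polarization and charge asymmetry, with a lower bound that is independent of the shape of the field, Eqs. (20)–(22);
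- an inversion formula for the time evolution of the field, Eq. (25).

Section 2 describes the field seen by the photon, and Sec. 3 derives the pair production rate. Section 4 gives the results and discusses their detectability. We set $\hbar=c=1$.

## 2. Time evolution of the field along the photon trajectory

Let the photon be created at $t=0$ and move along the unit vector $\mathbf n$. A positive muon following the same ray feels the transverse force

$$
\mathbf F(t)=e\,(\mathbf E+\mathbf n\times\mathbf B)_\perp=F(t)\,\hat{\mathbf x}. \tag{1}
$$

We take its axis to be fixed, with the transverse magnetic field along $y$. The function $F$ is otherwise arbitrary, provided that it is bounded and decays at least exponentially. We define

$$
K(t)=\int_t^\infty F\,dt',\qquad X(t)=\int_t^\infty K\,dt',\qquad K_0=K(0). \tag{2}
$$

Thus $K(t)$ is the momentum that the field has yet to transfer at time $t$.

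We make the collinear approximation. The field is replaced by the plane wave that exerts the same force (1), and $t$ becomes the light-front time $(x^0+\mathbf n\cdot\mathbf x)/2$. This is the usual reduction for ultrarelativistic particles [21]. It neglects the square of the deflection angle, the longitudinal electric field, and the variation of the field across the pair. Within it, no expansion in the strength or the time derivatives of $F$ is needed.

For a boost-invariant field, the natural frame is the one in which the photon has zero rapidity. There $\omega=p_T$, and $t$ measures proper time.

Ref. [6] uses the interval $0.2<\tau<0.7$ fm, during which $|eB|$ falls from $80m_\pi^2$ to $20m_\pi^2$, and discards earlier times. We accordingly set $t=\tau-0.2$ fm, take the field to be transverse to $\mathbf n$, and consider two descriptions of it:

(a) Any force with $|F|\le F_0=80m_\pi^2=1.56\ {\rm GeV}^2$ that vanishes after $L=0.5\ {\rm fm}=2.53\ {\rm GeV}^{-1}$.

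(b) The exponential through the two quoted values,

$$
K(t)=K_0e^{-t/\tau_B},\qquad \tau_B=1.83\ {\rm GeV}^{-1},\qquad K_0=2.85\ {\rm GeV}. \tag{3}
$$

## 3. Muon pair production asymmetry in the time-dependent field

As in the Kroll–Wada formula, the hard process is taken to create an unpolarized transverse photon instantaneously, with an amplitude independent of $M$ and of the field. This requires $M\ll p_T$.

Let the $\mu^+$ carry the fraction $\xi$ of the light-front energy $\omega$, and let $\mathbf p$ be its final momentum transverse to $\mathbf n$. With $\bar\xi=1-\xi$, $p=|\mathbf p|$ and the muon mass $m$, we write

$$
\kappa=\xi\bar\xi\omega,\quad w=\xi^2+\bar\xi^2,\quad D=m^2+p^2=\xi\bar\xi M^2,\quad N=m^2+wp^2,\quad \nu=\frac{D}{2\kappa}=\frac{M^2}{2\omega}. \tag{4}
$$

In a plane wave, the light-front Hamiltonian is the free one with $\mathbf p$ replaced by the kinetic momentum $\mathbf p(t)=\mathbf p-K(t)\hat{\mathbf x}$ [15–17]. The amplitude $a_\epsilon$ of a photon with linear polarization $\boldsymbol\epsilon$ and the pair amplitude $c(\xi,\mathbf p)$ therefore obey

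$$
\begin{aligned}
i\dot c&=\frac{m^2+\mathbf p(t)^2}{2\kappa}\,c+\frac{g}{2\kappa}\,\Gamma_\epsilon(\mathbf p(t))\,a_\epsilon,\\
i\dot a_\epsilon&=\int d\xi\,d^2p\;\frac{g}{2\kappa}\,\tfrac12{\rm tr}\big[\Gamma_\epsilon^\dagger(\mathbf p(t))\,c\big],
\end{aligned} \tag{5}
$$

with $a_\epsilon(0)=1$, $c(0)=0$ and $g^2=\alpha/2\pi^2$. Here $c$ is a $2\times2$ matrix in the lepton helicities. We have omitted the instantaneous self-energy and the counterterms, which are the same for both polarizations. The vertex is

$$
\Gamma_\epsilon(\mathbf p)=(1-2\xi)\,\boldsymbol\epsilon\cdot\mathbf p+i\sigma_3\,\boldsymbol\epsilon\times\mathbf p+im\,\boldsymbol\epsilon\times\boldsymbol\sigma ,
$$

where $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$. It satisfies

$$
\tfrac12{\rm tr}\big[\Gamma_\epsilon^\dagger(\mathbf p')\Gamma_\epsilon(\mathbf p)\big]=m^2+\mathbf p\cdot\mathbf p'-4\xi\bar\xi\,(\boldsymbol\epsilon\cdot\mathbf p)(\boldsymbol\epsilon\cdot\mathbf p'). \tag{6}
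$$

At leading order in $\alpha$ we set $a_\epsilon=1$. The phase accumulated by the pair between times $0$ and $t$ is $\nu t-U(t)+U(0)$, where

$$
U(t)=u(t)-\frac{p_xX(t)}{\kappa},\qquad u(t)=\frac1{2\kappa}\int_t^\infty K^2dt',\qquad u_0=u(0).
$$

Up to an overall phase, the solution of Eq. (5) at late times is

$$
c=-\frac{ig\nu}{D}\int_0^\infty dt\;\Gamma_\epsilon(\mathbf p(t))\,e^{i\nu t-iU(t)}, \tag{7}
$$

with $\nu\to\nu+i0$. The vertex is linear in $m$ and $\mathbf p$, so only two integrals occur:

$$
f_0=1-i\nu\int_0^\infty dt\,e^{i\nu t}\big(e^{-iU}-1\big),\qquad
f_1=i\nu\int_0^\infty dt\,K\,e^{i\nu t-iU}. \tag{8}
$$

Both converge absolutely. The amplitude is $(g/D)\Gamma_\epsilon$ with $m\to mf_0$, $p_y\to p_yf_0$ and $p_x\to p_xf_0+f_1$. Averaging $\frac12{\rm tr}\,c^\dagger c$ over polarizations with Eq. (6), we obtain the number of pairs per prompt photon and per $d\xi\,d^2p$:

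$$
\boxed{\;R(\mathbf p)=R_0\left\{|f_0|^2+\frac wN\Big[2p_x\,{\rm Re}(f_0^*f_1)+|f_1|^2\Big]\right\},\qquad R_0=\frac{\alpha}{2\pi^2}\frac{N}{D^2}.\;} \tag{9}
$$

Without a field, $f_0=1$ and $f_1=0$. Integrating $R_0$ over $\xi$ and the azimuth then gives

$$
\frac{\alpha}{3\pi}\,\beta\left(1+\frac{2m^2}{M^2}\right)\frac{dM^2}{M^2},\qquad \beta^2=1-\frac{4m^2}{M^2},
$$

which is the Kroll–Wada formula.

To define the observables, let $R_\pm=R(\pm p\hat{\mathbf x})$ and $R_\parallel=R(p\hat{\mathbf y})$. The rate with the decay plane perpendicular to the magnetic field is $R_\perp=(R_++R_-)/2$. We consider

$$
P=\frac{R_\perp-R_\parallel}{R_\perp+R_\parallel},\qquad A=\frac{R_+-R_-}{R_++R_-}. \tag{10}
$$

The first is the polarization of Ref. [6]. The second is the asymmetry between $\mu^+$ and $\mu^-$ along the force, an observable of the type proposed in Ref. [14].

Equation (9) contains no fermion loop. The mechanism of Ref. [6] is a different one. There the muons are free, and the anisotropy comes from the one-loop correction to $a_\epsilon$. We denote that contribution by $P_{\rm VP}$ and examine it first.

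## 4. Analytic results

### 4.1. Bound on the vacuum-polarization contribution

For free final muons, the vacuum decay amplitude is multiplied by

$$
\tilde a_\epsilon=-i\nu\int_0^\infty e^{i\nu t}a_\epsilon\,dt=1+\int_0^\infty e^{i\nu t}\dot a_\epsilon\,dt .
$$

The polarizations $x$ and $y$ do not mix, by the symmetry $y\to-y$. Equation (6) gives

$$
R_\perp\propto|\tilde a_x|^2(D-4\xi\bar\xi p^2)+|\tilde a_y|^2D,
$$

and $R_\parallel$ follows by exchanging $x$ and $y$. To first order in the loop,

$$
P_{\rm VP}=-h\,{\rm Re}(\tilde a_x-\tilde a_y),\qquad h=\frac{2\xi\bar\xi p^2}{N}\le\frac{\beta^2}{2-\beta^2}. \tag{11}
$$

The maximum of $h$ is at $\xi=1/2$ and equals 0.337 for $M=0.3$ GeV. The covariant source of Ref. [6] also emits longitudinal photons. These add equally to $R_\perp$ and $R_\parallel$ and can only reduce $|P_{\rm VP}|$.

We now eliminate $c$ from Eq. (5). The loop fermion, of mass $m_f$, is created at $t_1$ and annihilated at $t_2$. Let $\theta=t_2-t_1$, let $\langle\cdot\rangle$ be the time average over this interval, and put $\Delta_j=K(t_j)-\langle K\rangle$. By Eq. (6), the $x$ and $y$ polarizations differ by the factor $-4\xi\bar\xi\,[p_x(t_1)p_x(t_2)-p_y^2]$.

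After the shift $\mathbf p=\mathbf k+\langle K\rangle\hat{\mathbf x}$, the phase of the loop is $\theta(k^2+m_*^2)/2\kappa$, with $m_*^2=m_f^2+\langle K^2\rangle-\langle K\rangle^2$. The terms linear in $k_x$ and the term $k_x^2-k_y^2$ integrate to zero. Using $\int d^2k\,e^{-i\theta k^2/2\kappa}=2\pi\kappa/i\theta$, we find for each fermion of unit charge

$$
\dot a_x(t_2)-\dot a_y(t_2)=\frac{\alpha}{i\pi\omega}\int_0^1d\xi\int_0^{t_2}dt_1\,\frac{\Delta_1\Delta_2}{\theta}\,e^{-i\theta m_*^2/2\kappa}. \tag{12}
$$

The integrand is the known plane-wave kernel [17,22]. The limit $t_1>0$ expresses that the photon is born inside the field. For a weak constant field and $t_2\to\infty$, Eq. (12) gives $-i\alpha\omega F^2/30\pi m_f^4$, which is the Heisenberg–Euler birefringence.

To bound the integral, write

$$
\Delta_1=\frac1\theta\int_{t_1}^{t_2}(t_2-s)F(s)\,ds,\qquad
\Delta_2=-\frac1\theta\int_{t_1}^{t_2}(s-t_1)F(s)\,ds. \tag{13}
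$$

Replacing $F$ by $|F|$ cannot decrease $|\Delta_1\Delta_2|$. It therefore suffices to treat $F\ge0$, for which $\Delta_1\Delta_2\le0$. With $Y=\int_{t_1}^{t_2}K\,dt$, direct differentiation gives

$$
-\frac{\Delta_1\Delta_2}{\theta}=\frac12\,\frac{\partial^2}{\partial t_1\partial t_2}\frac{Y^2}{\theta}. \tag{14}
$$

Since $\partial_{t_2}(Y^2/\theta)\to K(t_2)^2$ as $t_1\to t_2$, it follows that

$$
\int_0^Tdt_2\int_0^{t_2}dt_1\frac{|\Delta_1\Delta_2|}{\theta}
=\frac12\left[\int_0^TK^2dt-\frac1T\Big(\int_0^TK\,dt\Big)^2\right]. \tag{15}
$$

All the exponentials have unit modulus. Letting $T\to\infty$ and summing over $n_f$ leptons in the loop, we obtain

$$
|\tilde a_x-\tilde a_y|\le\frac{n_f\alpha}{2\pi\omega}\int_0^\infty\bar K^2dt,\qquad \bar K(t)=\int_t^\infty|F|\,dt'. \tag{16}
$$

Equation (11) then gives

$$
\boxed{\;|P_{\rm VP}|\le\frac{\beta^2}{2-\beta^2}\,\frac{n_f\alpha}{2\pi\omega}\int_0^\infty\bar K^2dt.\;} \tag{17}
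$$

The constant in Eq. (16) is optimal. For $F\ge0$ and $\omega\to\infty$ at fixed $M$, the exponentials tend to one, and by dominated convergence the ratio of the two sides tends to one. The corresponding high-energy limit for a photon crossing a complete pulse was studied in Ref. [23]. Equation (16) holds at every energy and virtuality.

For any field of type (a), $\bar K\le F_0(L-t)$, so $\int\bar K^2dt\le F_0^2L^3/3=13.2$ GeV. With electron and muon loops, as in Ref. [6], and $M=0.3$ GeV,

$$
|P_{\rm VP}|\le\frac{0.0104\ {\rm GeV}}{\omega}. \tag{18}
$$

This is at most 0.0026 for $\omega\ge4$ GeV, a factor of 19 below the earlier estimate. Extending the same field back to $\tau=0$ would raise the bound by a factor of only 2.7.

Equation (12) also shows where the larger estimate comes from. If the field lasts forever, then $\Delta_1=-\Delta_2=F\theta/2$ and $m_*^2=m_f^2+F^2\theta^2/12$. For $(\omega F)^{2/3}\gg M^2$ the integrals give

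$$
P_{\rm VP}\simeq h\,\frac{24^{2/3}\,\Gamma(\frac23)\,\Gamma(\frac53)^2}{12\pi\,\Gamma(\frac{10}3)}\,\frac{n_f\alpha(\omega F)^{2/3}}{M^2}
=0.088\,h\,\frac{n_f\alpha(\omega F)^{2/3}}{M^2}. \tag{19}
$$

This equals 0.017 for $F=35m_\pi^2$ and $\omega=10$ GeV, and 0.047 for $F=80m_\pi^2$ and $\omega=20$ GeV. It has the sign, the order of magnitude and the trends in mass and momentum reported in Ref. [6]. Its factor $1/M^2$, however, arises from integrating over the whole formation time $1/\nu$. Averaging a constant-field result over a short time interval leaves that factor in place.

### 4.2. Leading polarization and charge asymmetry at low mass

We return to Eq. (9). Scale $m$ and $p$ by a common small parameter $\delta$, at fixed $\kappa$ and fixed field. Then $\nu=O(\delta^2)$, and

$$
f_0=1-i\nu\!\int_0^\infty\!(e^{-iu}-1)\,dt+O(\delta^3),\qquad
f_1=i\nu\!\int_0^\infty\! Ke^{-iu}\Big(1+\frac{ip_xX}{\kappa}\Big)dt+O(\delta^4).
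$$

Through order $\delta^2$, the only term of Eq. (9) that depends on the azimuth is $2wp_x\,{\rm Re}f_1/N$. Odd and even powers of $\delta$ are separated by $\mathbf p\to-\mathbf p$. Hence

$$
\begin{aligned}
A&=\frac{2wpD}{N}\,W+O(\delta^3), & W&=\frac1{2\kappa}\int_0^\infty K\sin u\;dt,\\
P&=-\frac{wp^2D}{N}\,V+O(\delta^4), & V&=\frac1{2\kappa^2}\int_0^\infty KX\cos u\;dt.
\end{aligned} \tag{20}
$$

These expressions hold to all orders in the field and contain no factor of $\alpha$. The charge asymmetry appears one order earlier in the mass than the polarization.

Its sign does not depend on the shape of the field. Suppose that $F\ge0$ and that $F$ is not identically zero. Using $du=-K^2dt/2\kappa$ and integrating by parts,

$$
W=\int_0^{u_0}\frac{\sin u}{K}\,du=\frac{1-\cos u_0}{K_0}+\int_{K>0}\frac{1-\cos u}{K^2}\,F\,dt>0. \tag{21}
$$

The $\mu^+$ thus emerges preferentially along the force.

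If in addition $F$ is non-increasing from its initial value $F_0$, we can bound the size of the asymmetry. Regard $K$ as a function of $u$. Since $d(K^3)/du=6\kappa F$, the function $K^3$ is convex and vanishes at $u=0$. It follows that $H(u)=u^{1/3}/K$ is non-increasing and that $H\ge(6\kappa F_0)^{-1/3}$.

Let $S(u)=\int_0^uv^{-1/3}\sin v\,dv$, which is non-negative. Integration by parts gives $W=H(u_0)S(u_0)-\int S\,dH$, and so

$$
W\ge\frac{S(u_0)}{(6\kappa F_0)^{1/3}}, \tag{22}
$$

with equality for a rectangular pulse.

The function $S$ increases on $(0,\pi)$, and its lowest later minimum is at $2\pi$. Integrating the tail by parts gives $S(2\pi)>\frac{\sqrt3}{2}\Gamma(\frac23)-(2\pi)^{-1/3}>0.63$. The inequality $\sin v\ge v-v^3/6$ gives $S(1.1)>0.63$. Therefore $S(u_0)>0.63$ for all $u_0\ge1.1$.

For example, take $F_0=80m_\pi^2$, $\omega=10$ GeV, $M=0.3$ GeV and $\xi=1/2$. The leading term of $A$ then exceeds 0.03 for every decreasing field with $u_0\ge1.1$.

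### 4.3. Reconstruction of the time evolution

At first order in the field, $U=-p_xX/\kappa$. Integrating Eq. (8) by parts gives ${\rm Re}f_0=1+2p_xQ/D$ and ${\rm Re}f_1=-Q$, where

$$
Q(\nu)=\nu\int_0^\infty K\sin\nu t\;dt=\int_0^\infty F(t)\,(1-\cos\nu t)\,dt. \tag{23}
$$

Equation (9) becomes the vacuum distribution displaced by $Q$:

$$
R(\mathbf p)=R_0(\mathbf p-Q\hat{\mathbf x})+O(F^2),\qquad
A=\Big(\frac4D-\frac{2w}{N}\Big)\,p\,Q(\nu)+O(F^3). \tag{24}
$$

The prefactor never vanishes, because $N\ge wD$. At fixed $\nu$ and fixed pulse shape, the expansion parameter is $K_0/p$. Equation (24) therefore also applies to strong fields at sufficiently high energy.

The interference factor $1-\cos\nu t$ is familiar from medium-induced radiation [19]. As $\nu\to\infty$, $Q\to K_0$, and we recover the classical deflection assumed in Refs. [12,14]. When the formation time exceeds the lifetime of the field, $Q\simeq\frac12\nu^2\int t^2F\,dt$, and the classical picture fails.

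Equation (23) is a sine transform, so it can be inverted:

$$
K(t)=\frac2\pi\int_0^\infty\frac{d\nu}{\nu}\,Q(\nu)\sin\nu t,\qquad
\frac{\int_0^\infty tF\,dt}{\int_0^\infty F\,dt}=\frac{2}{\pi Q(\infty)}\int_0^\infty\frac{d\nu}{\nu^2}\,Q(\nu). \tag{25}
$$

The second relation uses $\int_0^\infty(1-\cos\nu t)\,d\nu/\nu^2=\pi t/2$ and assumes $K_0\ne0$. The asymmetry as a function of $M^2/2\omega$ thus determines the force $F=-\dot K$ along the ray, and its mean duration, without a model of the time dependence. In practice the accessible range of $\nu$ sets the time resolution.

### 4.4. Detectability with the ALICE detector

For the exponential field (b), Eq. (8) can be summed at any mass. Substitute $s=e^{-t/\tau_B}$ and define

$$
\lambda=\nu\tau_B,\qquad b=\frac{p_xK_0\tau_B}{\kappa},\qquad u_0=\frac{K_0^2\tau_B}{4\kappa}.
$$

Expanding $e^{ibs-iu_0s^2}=\sum_nd_ns^n$ and integrating term by term gives

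$$
f_0=1-i\lambda\sum_{n\ge1}\frac{d_n}{n-i\lambda},\qquad
f_1=i\lambda K_0\sum_{n\ge0}\frac{d_n}{n+1-i\lambda}. \tag{26}
$$

Here $d_0=1$, $d_{-1}=0$ and $(n+1)d_{n+1}=ibd_n-2iu_0d_{n-1}$. The series converge for all parameter values, and Table 1 lists the resulting rates.

**Table 1.** Equations (9), (10) and (26) for field (b) at $\xi=1/2$. The last column is the bound (17) for the same field.

| $M$ (GeV) | $\omega$ (GeV) | $u_0$ | $R_+/R_0$ | $R_-/R_0$ | $R_\parallel/R_0$ | $A$ | $P$ | bound on $\lvert P_{\rm VP}\rvert$ |
|---|---|---|---|---|---|---|---|---|
| 0.3 | 5 | 2.973 | 1.150 | 0.841 | 0.998 | 0.155 | −0.001 | 0.0012 |
| 0.3 | 10 | 1.486 | 1.056 | 0.927 | 1.003 | 0.065 | −0.005 | 0.0006 |
| 0.3 | 20 | 0.743 | 1.015 | 0.979 | 1.001 | 0.018 | −0.002 | 0.0003 |
| 1.0 | 10 | 1.486 | 1.200 | 0.411 | 1.081 | 0.49 | −0.146 | 0.0016 |
| 1.0 | 20 | 0.743 | 1.051 | 0.788 | 1.028 | 0.143 | −0.056 | 0.0008 |

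As a check, for this field $W=(2u_0/K_0)\int_0^1\sin(u_0s^2)\,ds$. The low-mass formula (20) then gives $A=0.153$, $0.063$ and $0.018$ for the first three rows.

The largest deflection angle, $K_0/\xi\omega$, is 0.29, 0.57 and 1.14 at $\omega=20$, 10 and 5 GeV. Expanding the muon momentum to the next order suggests a relative error in the phase of $(K_0/\xi\omega)^2/4$, which is 2% at 20 GeV and 8% at 10 GeV. The 5 GeV row is only indicative.

We compare sensitivities using the counting convention of Ref. [6]. For a small measured asymmetry, the significance defined there is the signal asymmetry multiplied by $N_{\rm S}/\sqrt{N_{\rm S}+N_{\rm BG}}$, where $N_{\rm S}$ and $N_{\rm BG}$ are the signal and background counts. Their Run 3 projection corresponds to a value of $1.7/0.05=34$ for this factor. We draw three conclusions.

1. The vacuum-polarization signal in field (a) is at most $0.09\sigma$ for $\omega\ge4$ GeV, by Eq. (18).
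2. At the same mass, $M=0.3$ GeV, the charge asymmetry at $\omega=10$ GeV is more than 100 times the bound on $P_{\rm VP}$ in the same field. It corresponds to $2.2\sigma$, and the indicative value at 5 GeV corresponds to about $5\sigma$.
3. At $M=1$ GeV and $\omega=10$ GeV, $|P|$ is about three times, and $A$ about ten times, the value 0.05. A sample with $N_{\rm S}/\sqrt{N_{\rm S}+N_{\rm BG}}\simeq10$ would give $5\sigma$ in $A$.

These figures compare observables under the same idealizations and are not a detector forecast. Like Ref. [6], they assign one asymmetry to the whole sample and assume that the field is transverse and its orientation known. Averages over decay angles and photon directions will lower them, and we have not calculated the yields or backgrounds in the relevant bins. Measuring $A$ requires the sign of the field, so it is further reduced by the resolution of the first-order event plane [14]. Measuring $P$ does not require that sign.

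The numbers in Table 1 also rely on the very strong field of Ref. [6], since $W\propto F^3$ for $u_0\ll1$. For weaker fields the linear term (24) takes over. It favours masses for which $2\omega/M^2$ is comparable to the lifetime of the field.

## 5. Summary

We derived the distribution of muon pairs from a prompt photon created in a field of arbitrary strength and time dependence, within the collinear approximation. The finite lifetime of the field limits the one-loop polarization to less than 0.003 for the field and mass of Ref. [6] and $\omega\ge4$ GeV, in place of the constant-field estimate 0.05.

The leading signal is the deflection of the pair during its formation. At low mass it produces a charge asymmetry whose sign is fixed for any field of one sign, and whose size has a lower bound for any decreasing field. For an exponential fit to the field of Ref. [6], it reaches $A=0.49$ and $P=-0.15$ at $M=1$ GeV and $\omega=10$ GeV. In the linear regime the mass dependence of $A$ determines the time evolution of the field. Equation (9) requires only the force along each photon ray, so it can be applied directly to magnetohydrodynamic field configurations.
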